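\documentclass{amsart}
\usepackage{amscd,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\colon\thinspace}
\newcommand{\BPn}{BP\langle n\rangle}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mahowald's theorem at higher heights]
{Mahowald's theorem at higher heights and $MU$-oriented vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Mahowald's construction of Eilenberg--Mac Lane spectra as Thom spectra to all chromatic heights at the prime $2$, by allowing additional generators in even degrees. For every $n$ there is a $2$-fold loop map to $BO$ whose Thom spectrum has the mod $2$ cohomology and the $2$-local homotopy groups of a wedge of even suspensions of $\BPn$, and we identify its topological Hochschild homology. There is also a loop map to $BO$ whose Thom spectrum is a wedge of even suspensions of the connective Morava $K$-theory $k(n)$. It follows that every set of heights is the chromatic support of a multiplicative bordism theory of smooth manifolds without singularities. The constructions rest on the fact that the classifying space for $MU$-oriented real vector bundles has even mod $2$ homology.
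\end{abstract}

\maketitle

\section{Introduction}

A presentation of a ring spectrum as the Thom spectrum $T(f)$ of a loop map $f\co X\to BO$ gives geometric cycles for the associated homology theory. By the work of Blumberg, Cohen and Schlichtkrull \cite{BCS}, it also expresses topological Hochschild homology in terms of the free loop space of $BX$. The most surprising examples are due to Mahowald \cite{Mahowald}: the M\"obius bundle extends to a $2$-fold loop map $\Omega^2S^3\to BO$ with Thom spectrum $H\Z/2$, and its restriction to $\Omega^2(S^3\langle3\rangle)$ has $2$-local Thom spectrum $H\Z_{(2)}$. These presentations are used in \cite{BCS} to recover B\"okstedt's calculations.

The spectra $H\Z/2$ and $H\Z_{(2)}$ are the cases $n=-1$ and $n=0$ of the truncated Brown--Peterson spectra. Writing $A$ for the mod $2$ Steenrod algebra and $Q_i$ for the Milnor primitives, we have
\[
\pi_*\BPn=\Z_{(2)}[v_1,\dots,v_n],\qquad
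H^*(\BPn;\F_2)=A/A(Q_0,\dots,Q_n).
\]
The literal extension of Mahowald's theorem to positive heights is false. Connective $K$-theory is not a Thom spectrum, by results of Mahowald and Rudyak \cite{Rudyak}, and topological Hochschild homology has since been used to rule out multiplicative presentations, see \cite{AHL} for $ku$ and \cite{AKC} for $\BPn$. The response in the literature has been to replace vector bundles by bundles of modules over a larger ring spectrum. Such presentations are known over $MU$ and other even rings \cite{BSS}, \cite{Cranford}, and have been conjectured over Ravenel's spectra \cite{Devalapurkar}.

In this paper we keep the vector bundles and instead allow more than one generator. The number of generators turns out to be the only obstacle visible in cohomology or homotopy. Our main result is the following.

\begin{maintheorem}\label{BPtheorem}
For every $n\geq0$ there is a $2$-fold loop map $f_n\co X_n\to BO$, with $X_n$ connected, and a graded $\F_2$-vector space $V_n$ of finite type, concentrated in even degrees, such that
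\[
H^*(T(f_n);\F_2)\cong A/A(Q_0,\dots,Q_n)\otimes V_n
\]
as $A$-modules. The spectrum $T(f_n)$ is an $MU$-algebra, and $\pi_*T(f_n)_{(2)}$ is a free $\Z_{(2)}[v_1,\dots,v_n]$-module on generators in the degrees of a basis of $V_n$.
\end{maintheorem}

Thus the $2$-local homotopy of $T(f_n)$ is even and torsion-free, and inverting $v_n$ gives a Landweber exact theory of height $n$. This should be compared with $MSO$ and $M\mathit{Spin}^c$, which have heights $0$ and $1$ at the prime $2$ but contain many mod $2$ Eilenberg--Mac Lane summands.

For the connective Morava $K$-theory $k(n)$ at the prime $2$, with $\pi_*k(n)=\F_2[v_n]$, we determine the homotopy type itself.

\begin{maintheorem}\label{ktheorem}
For every $n\geq1$ there is a loop map $f\co X\to BO$ such that $T(f)$ is equivalent to a wedge of even suspensions of $k(n)$.
\end{maintheorem}

For a general $2$-fold loop map, the formula for topological Hochschild homology in \cite{BCS} involves a twist by the Hopf map. In our examples the twist disappears, as it does in Mahowald's.

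\begin{maintheorem}\label{THHtheorem}
There is a stable equivalence
\[
\THH(T(f_n))\simeq T(f_n)\wedge (BX_n)_+ .
\]
Here $BX_n$ lies in a fibration sequence $BW\to BX_n\to\Omega S^{2^{n+2}+1}$, in which $W$ is an infinite loop space independent of $n$, and $H_*(BX_n;\F_2)$ is free over $H_*(BW;\F_2)$ on the powers of a class $\mu$ of degree $2^{n+2}$.
\end{maintheorem}

The space $\Omega S^{2^{n+2}+1}$ and the class $\mu$ play the parts of $\Omega S^3$ and B\"okstedt's periodicity class at height $-1$.

Two limitations should be stated. All our results concern the prime $2$. Moreover, Theorem~\ref{BPtheorem} determines cohomology and homotopy, but we do not prove that $T(f_n)_{(2)}$ splits as a wedge of suspensions of $\BPn$.

\subsection*{Bordism theories of prescribed heights}
The usual geometric model for $k(n)$ uses manifolds with Baas--Sullivan singularities of infinitely many types \cite{Baas}. By the Pontryagin--Thom theorem, Theorem~\ref{ktheorem} replaces the singularities by a structure on the stable normal bundle.

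\begin{corollary}
For every $n\geq 1$ there is a multiplicative normal structure on closed smooth manifolds whose bordism theory is naturally a direct sum of even shifts of $k(n)_*(-)$.
\end{corollary}

The same construction treats any collection of heights at once. As usual, $K(0)$ denotes rational homology.

\begin{corollary}\label{support}
For every subset $S\subseteq\{0,1,2,\dots\}$ there is a loop map $f\co X\to BO$ such that, at the prime $2$, we have $K(i)_*T(f)\neq0$ if and only if $i\in S$.
\end{corollary}

\subsection*{$MU$-oriented vector bundles}
The space $W$ in Theorem~\ref{THHtheorem} is the classifying space $B(O;MU)$ of \cite{MQR} for stable real vector bundles with a chosen $MU$-orientation. It is defined by the fibration sequence
\[
W\to BO\to BGL_1(MU).
\]
Although $W$ inherits the $2$-torsion in the higher homotopy groups of $BO$, its homology is very simple.

\begin{theorem}\label{eventheorem}
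The mod $2$ homology of $B(O;MU)$ is concentrated in even degrees. Its Thom spectrum is $2$-locally a wedge of even suspensions of $BP$.
\end{theorem}

\subsection*{The strategy for constructing the bundles}
Mahowald's spectrum is obtained from the sphere by attaching one $E_2$ cell along $v_0=2$. One can attach such a cell to $MU$ along $v_{n+1}$, by means of a $2$-fold loop map $\Omega^2S^{2^{n+2}+1}\to BGL_1(MU)$, but the result is not visibly the Thom spectrum of a vector bundle. We produce a vector bundle by forming the homotopy pullback
\begin{equation}\label{mainsquare}
\begin{CD}
X_n @>f_n>> BO\\
@VVV @VVV\\
\Omega^2S^{2^{n+2}+1} @>>> BGL_1(MU).
\end{CD}
\end{equation}
By the theory of relative Thom spectra \cite{Beardsley}, $T(f_n)$ is then obtained by attaching one $E_2$ cell to the Thom spectrum $M$ of $W$. Theorem~\ref{eventheorem} says that replacing $MU$ by $M$ only adds even generators.

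The remaining difficulty concerns the attaching map. A class in $\pi_*BGL_1(MU)$ determines an element of $\pi_*M$, but this element may have nonzero mod $2$ Hurewicz image, and then it is not a form of $v_{n+1}$. We must choose the class so that the Hurewicz image vanishes. We show that a suitable choice is possible as soon as there is one real vector bundle which is $\BPn$-orientable and whose Thom class is not annihilated by $Q_{n+1}$. The regular representation of $(\Z/2)^{n+2}$ provides such a bundle. The calculation needed for this is close to those of Strickland \cite{StricklandBP} and Powell \cite{Powell} on the $\BPn$-cohomology of elementary abelian groups.

\subsection*{Organization of the paper}
Section~\ref{setup} describes Thom spectra of pullbacks such as \eqref{mainsquare} and lists three axioms for an infinite loop map out of $BO$. In Section~\ref{proofs} we derive the main theorems from these axioms. Section~\ref{groups} contains the results on regular representations, and in Section~\ref{implementation} we verify the axioms for $BO\to BGL_1(MU)$. Appendix~\ref{appendix} records a form of the Nishida relations.

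\section{Thom spectra of pullbacks}\label{setup}

\subsection{Conventions}
We work in the $\infty$-categories of spaces and spectra, so all fibers, pullbacks and smash products are derived. We write $H=H\F_2$, and homology and cohomology have $\F_2$ coefficients unless others are displayed. The conjugates of the Milnor generators of the dual Steenrod algebra $A_*$ are denoted $\zeta_k$, and the coaction on homology is denoted $\psi$.

The primitive $Q_i$ acts on homology, lowering degree by $2^{i+1}-1$, and it acts as a derivation on the homology of a ring spectrum. On $A_*=H_*H$ we have $Q_i\zeta_k=\zeta_{k-i-1}^{2^{i+1}}$ for $i<k$. If $\rho$ is a stable vector bundle over $Z$ with Thom class $U$, we define $s_i(\rho)\in H^{2^{i+1}-1}(Z)$ by
\[
Q_iU=s_i(\rho)\,U .
\]
This class is additive in $\rho$, and $s_i(L)=w_1(L)^{2^{i+1}-1}$ for a line bundle $L$. Thom spectra are normalized to have their Thom class in degree $0$.

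We put $d_m=2^{m+1}-2$, which is the degree of $v_m$, and we set $v_0=2$. The ideal $(v_0,v_1,\dots)$ of $BP_*$ is denoted $I$. If $R$ is an $E_\infty$ ring spectrum and $r_1,r_2,\ldots\in\pi_*R$, then $R/(r_1,r_2,\dots)$ is the smash product over $R$ of the cofibers $R/r_i$.

\subsection{The relative Thom spectrum functor}\label{relative}
For an $E_\infty$ ring spectrum $R$ and a map $g\co Y\to BGL_1(R)$, let $T_R(g)$ be the $R$-module Thom spectrum. We use the following properties, for which see \cite{ABGHR} and \cite{ACB}. The functor $T_R$ is symmetric monoidal, preserves colimits, and commutes with extension of scalars. It takes a $k$-fold loop map to an $E_k$ $R$-algebra, which is $R\wedge Y_+$ if the map is null as a $k$-fold loop map. For $d>0$, the Thom spectrum of the map $S^{d+1}\to BGL_1(R)$ corresponding to $r\in\pi_dR$ is $R/r$. The Thom spectrum of the map $S^1\to BGL_1(R)$ corresponding to a unit $u$ is $R/(1-u)$.

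Let $q\co BO\to G$ be a map of connected infinite loop spaces. We write $W$ for its fiber and $M$ for the Thom spectrum of $W\to BO$, which is an $E_\infty$ ring spectrum. For a map $g\co Y\to G$, define
\[
X(g)=BO\times_GY,
\]
and let $f_g\co X(g)\to BO$ be the projection. If $g$ is a $k$-fold loop map, then so is $f_g$. The next statement is a version of Beardsley's theorem \cite[Theorem 1]{Beardsley}, and we recall his argument.

\begin{proposition}\label{lambda}
There is an infinite loop map $\lambda\co G\to BGL_1(M)$ and an equivalence $T(f_g)\simeq T_M(\lambda g)$, natural in $g\co Y\to G$.
\end{proposition}

\begin{proof}
Consider the symmetric monoidal functor from $BO$ to spectra that takes a virtual vector space to its sphere. Its left Kan extension along $q$ is a lax symmetric monoidal functor $\lambda$ on $G$. The value $\lambda(y)$ is the Thom spectrum of the fiber of $q$ over $y$, so the value at the unit is $M$. Hence $\lambda$ lifts to a lax symmetric monoidal functor to $M$-modules. The maps $\lambda(y)\wedge_M\lambda(y')\to\lambda(yy')$ are equivalences when $y$ and $y'$ are the unit, and therefore always, since $G$ is connected. This gives the infinite loop map.

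The fibers of $X(g)\to Y$ are fibers of $q$. Computing the colimit that defines $T(f_g)$ first over these fibers and then over $Y$ gives $T_M(\lambda g)$.
\end{proof}

\subsection{Even fibrations over $BO$}\label{axioms}
Assume from now on that the homotopy groups of $G$ are finitely generated. We impose the following conditions on $q$.

\begin{description}
\item[A1] The space $W$ is connected and $H_*(W)$ is concentrated in even degrees.
\end{description}

\begin{description}
\item[A2] The composite $BU\to BO\to G$ is null as an infinite loop map, and the canonical infinite loop map $BO\to BGL_1(MU)$ factors through $q$.
\end{description}

The two parts of \textbf{A2} give maps of $E_\infty$ ring spectra $MU\to M$ and $M\to MU$. The last axiom provides the attaching maps.

\begin{description}
\item[A3] For every $m\geq0$ there is a based map $\alpha_m\co S^{d_m+1}\to G$ such that the class $s_m(f_{\alpha_m})\in H^{d_m+1}(X(\alpha_m))$ is nonzero.
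\end{description}

By Proposition~\ref{lambda} we have
\[
T(f_{\alpha_m})\simeq M/\nu_m
\]
for an element $\nu_m\in\pi_{d_m}M$, which for $m>0$ is the class of $\lambda\alpha_m$. For $m=0$, note that $\pi_0M=\Z$ and that $f_{\alpha_0}$ is not orientable. Hence $\lambda\alpha_0$ is the unit $-1$ and $\nu_0=2$.

\section{Proofs of the main results from the axioms}\label{proofs}

In this section $q$ satisfies \textbf{A1}--\textbf{A3}. Until Section~\ref{THHsection} all spectra are localized at $2$.

\subsection{Consequences of the axioms}
We shall meet non-negatively graded rings and modules that are finitely generated over $\Z_{(2)}$ in each degree. Nakayama's lemma applies to these. In particular, a finite regular sequence of homogeneous elements of the maximal ideal remains regular when permuted. We also need the following standard fact, where $P^+$ denotes the ideal of elements of positive degree.

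\begin{lemma}\label{flat}
Let $P\to R$ be a map of connected graded commutative $\F_2$-algebras of finite type such that $R$ is free over $P$. Let $r_1,r_2,\ldots$ be a finite or infinite sequence of homogeneous elements of $R^+$ whose image in $R/P^+R$ is regular. Then the sequence is regular in $R$, and $R/(r_1,r_2,\dots)$ is free over $P$ on a basis containing $1$.
\end{lemma}

\begin{proof}
Multiplication by $r_1$ is a map of bounded below free $P$-modules which is injective modulo $P^+$. It is therefore split injective, and its cokernel is free. Now iterate, noting that only finitely many $r_i$ matter in any given degree. Any lift of a basis modulo $P^+$ is a basis, so we may include $1$.
\end{proof}

Quillen's ring maps $BP\to MU\to BP$ and \textbf{A2} give ring maps $BP\to M$ and $\theta\co M\to BP$. We use the first to regard the $v_i$ as elements of $\pi_*M$. Recall that $H_*BP=\F_2[t_1,t_2,\dots]$ embeds in $A_*$ by $t_k\mapsto\zeta_k^2$. Let $P\subseteq H_*M$ be the subalgebra of comodule primitives.

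\begin{lemma}\label{Mstructure}
Multiplication is an isomorphism $H_*BP\otimes P\cong H_*M$, and the map $\theta_*\co H_*M\to H_*BP$ is reduction modulo $P^+$. The spectrum $M$ is a wedge of even suspensions of $BP$. The sequence $v_0,v_1,\dots$ is regular in $\pi_*M$, and the mod $2$ Hurewicz map induces an isomorphism $\pi_*M/(v_0,v_1,\dots)\cong P$.
\end{lemma}

\begin{proof}
By \textbf{A1} and the Thom isomorphism, $H_*M$ is even. Its coaction thus takes values in $\F_2[\zeta_1^2,\zeta_2^2,\dots]\otimes H_*M$, so $H_*M$ is a Hopf module over this Hopf algebra. The first isomorphism is the structure theorem for Hopf modules. The map $\theta_*$ kills $P^+$, since $H_*BP$ has no primitives of positive degree. It is the identity on $H_*BP$, since it commutes with the maps to $A_*$.

The Adams spectral sequence for $M$ now has $E_2$-term $\F_2[v_0,v_1,\dots]\otimes P$. This is even, so a basis of $P$ lifts to $\pi_*M$. Multiplying these lifts by $BP\to M$ gives a map from a wedge of even suspensions of $BP$ to $M$. It is a homology isomorphism, hence an equivalence, and it is $BP_*$-linear on homotopy groups. The remaining statements follow.
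\end{proof}

\begin{lemma}\label{nu}
The group $H_{d_m+1}(M/\nu_m)$ contains a class $z$ with $Q_mz=1$, and $\nu_m$ has zero mod $2$ Hurewicz image. Moreover, $\nu_m$ is an odd multiple of $v_m$ modulo the ideal $(v_0,\dots,v_{m-1})$ of $\pi_*M$, and $\theta(\nu_m)\equiv v_m$ modulo $I^2$.
\end{lemma}

\begin{proof}
The class $z$ exists by \textbf{A3}. For the other claims we may assume $m>0$. Since $H_{d_m+1}M=0$, the class $z$ maps nontrivially to $H_0M$ under the boundary map. Exactness shows that the Hurewicz image of $\nu_m$ is zero. By Lemma~\ref{Mstructure}, $\nu_m$ is congruent to $\epsilon v_m$ modulo $(v_0,\dots,v_{m-1})$ for some $\epsilon\in\Z_{(2)}$.

Suppose that $\theta(\nu_m)$ lay in the ideal $(v_0,\dots,v_{m-1})$ of $BP_*$. Let $P(m)$ be the quotient of $BP$ by this ideal. Then $M\to BP\to P(m)$ would extend over $M/\nu_m$. But $Q_m$ annihilates the generator of $H^*P(m)=A/A(Q_m,Q_{m+1},\dots)$, and this contradicts $Q_mz=1$. So the coefficient of $v_m$ in $\theta(\nu_m)$ is odd, which gives the last claim. The elements $\theta(v_i)$ with $i<m$ lie in $(v_0,\dots,v_{m-1})$ for degree reasons, so $\epsilon$ is odd as well.
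\end{proof}

\subsection{The truncated Brown--Peterson spectra}\label{BPsection}
Fix $n\geq0$ and put $d=d_{n+1}$, so that $d+3=2^{n+2}+1$. Let
\[
g_n\co\Omega^2S^{d+3}\to G
\]
be the $2$-fold loop map extending $\alpha_{n+1}$. We define $X_n=X(g_n)$ and $f_n=f_{g_n}$. Write $T=T(f_n)$. By Proposition~\ref{lambda} this is an $E_2$ $M$-algebra, and hence an $MU$-algebra. We denote the top Dyer--Lashof operation on its homology by $\xi\co H_kT\to H_{2k+1}T$.

\begin{lemma}\label{homology}
We have $H_*T=H_*M\otimes\F_2[x_0,x_1,\dots]$, where $x_0$ has degree $d+1$ and $x_{j+1}=\xi x_j$. Furthermore,
\[
Q_0x_{j+1}=x_j^2,\qquad Q_ix_{j+1}=(Q_{i-1}x_j)^2\quad(i\geq1),\qquad Q_{n+1+j}\,x_j=1 .
\]
\end{lemma}

\begin{proof}
The Hurewicz image of $\nu_{n+1}$ is zero, so $\Omega^2S^{d+3}\to BGL_1(H\wedge M)$ is null as a $2$-fold loop map. Hence
\[
H\wedge T\simeq H\wedge M\wedge(\Omega^2S^{d+3})_+
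\]
as $E_2$ algebras over $H\wedge M$. The homology of $\Omega^2S^{d+3}$ is polynomial on the iterates of $\xi$ applied to the bottom class, and its Browder bracket is zero \cite[III]{CLM}. This gives the description of $H_*T$ and shows that its bracket vanishes. The first two formulas now follow from Lemma~\ref{Nishida}, since $x_j$ has odd degree.

The class $x_0$ is the only nonzero element of $H_{d+1}T$. The image of $z$ under $M/\nu_{n+1}\to T$ is nonzero because $Q_{n+1}z=1$, so it equals $x_0$. The third formula follows by induction on $j$.
\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{BPtheorem}.}
Let
\[
B=H_*\BPn=\F_2[\zeta_1^2,\dots,\zeta_{n+1}^2,\zeta_{n+2},\zeta_{n+3},\dots]\subseteq A_* .
\]
If $\pi\co H_*T\to V$ is a linear map that vanishes on the images of $Q_0,\dots,Q_n$, then $(1\otimes\pi)\psi$ is a comodule map $H_*T\to B\otimes V$, where $V$ has trivial coaction. We shall choose $\pi$ so that this is an isomorphism.

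In degrees at most $d$ the algebra $H_*T$ equals $H_*M$ and is even. So the elements
\[
a_i=Q_ix_0,\qquad 0\leq i\leq n,
\]
lie in $H_*M$, and the map $u\co H_*T\to A_*$ induced by the Thom class has image in $B$. The only nonzero element of $B$ in degree $d+1$ is $\zeta_{n+2}$, and $Q_{n+1}x_0=1$, so $u(x_0)=\zeta_{n+2}$. Therefore $u(a_i)=\zeta_{n+1-i}^{2^{i+1}}$, which means that
\[
a_i\equiv t_{n+1-i}^{2^i}\pmod{P^+H_*M}.
\]
Let $J$ be the ideal of $H_*T$ generated by $a_0,\dots,a_n$ and all the $x_j$. By Lemma~\ref{flat}, the quotient $H_*T/J=H_*M/(a_0,\dots,a_n)$ is a free $P$-module. Its reduction modulo $P^+$ is
\[
\F_2[t_1,t_2,\dots]/(t_1^{2^n},t_2^{2^{n-1}},\dots,t_{n+1}).
\]
Let $\varepsilon$ be the algebra map from this ring to $V'=\F_2[t_{n+2},t_{n+3},\dots]$ that kills $t_1,\dots,t_{n+1}$ and fixes the other generators. By freeness, $\varepsilon$ lifts to a $P$-linear map from $H_*T/J$ to $V=P\otimes V'$. Let $\pi$ be the composite $H_*T\to H_*T/J\to V$.

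For $i\leq n$ the derivation $Q_i$ is zero on $H_*M$. It takes each $x_j$ into $J$, by Lemma~\ref{homology} and induction on $j$. Its image thus lies in $J$, and we obtain a comodule map
\[
\Phi=(1\otimes\pi)\psi\co H_*T\to B\otimes P\otimes V' .
\]
Since $P$ consists of primitives, $\Phi$ is a map of free $P$-modules. It is enough to prove that it is an isomorphism modulo $P^+$. The reduction is a map of polynomial algebras
\[
\bar\Phi\co\F_2[t_1,t_2,\dots]\otimes\F_2[x_0,x_1,\dots]\to B\otimes V'.
\]
Modulo decomposables in the target we have
\[
\bar\Phi(t_k)\equiv
\begin{cases}\zeta_k^2\otimes1,&k\leq n+1,\\ 1\otimes t_k,&k\geq n+2,\end{cases}
\qquad\qquad
\bar\Phi(x_j)\equiv\zeta_{n+2+j}\otimes1 .
\]
The first congruence follows from $\psi t_k=\sum_i\zeta_i^2\otimes t_{k-i}^{2^i}$. The second holds because $Q_{n+1+j}x_j=1$ and $V'$ is even. So $\bar\Phi$ is an isomorphism on indecomposables, and hence an isomorphism. Dualizing gives the statement about cohomology, with $V_n$ the dual of $V$.

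We turn to homotopy groups. For $0\leq k\leq n+1$ put
\[
T_k=T\wedge_{MU}MU/(v_0,\dots,v_{k-1}).
\]
Each $MU/v_i$ has an associative unital product over $MU$ \cite{StricklandMU}, so $T_{n+1}$ is a ring spectrum. No $Q_i$ annihilates the generator of $H^0T_{n+1}$. For $i\leq n$ this is already so in $MU/v_i$, and for $i>n$ it is so in $T$ by Lemma~\ref{homology}. The algebra map $H_*T_{n+1}\to A_*$ is therefore onto on indecomposables, and hence onto. By the Milnor--Moore theorem \cite[Theorem 4.4]{MM}, $H^*T_{n+1}$ is a free $A$-module, so $T_{n+1}$ is a wedge of suspensions of $H$.

The $v_i$ act as zero on the homology of any $MU$-module. The Poincar\'e series of $H_*T_{n+1}$ is thus that of $B\otimes V$ multiplied by $\prod_{i=0}^n(1+t^{2^{i+1}-1})$, which is the series of $A_*\otimes V$. It follows that $\pi_*T_{n+1}\cong V$ is even.

If $\pi_*T_{k+1}$ is even, the long exact sequence shows that $v_k$ acts surjectively on the odd part of $\pi_*T_k$ and injectively on the even part. The odd part then vanishes by Nakayama's lemma. By descending induction, $\pi_*T$ is even and $v_0,\dots,v_n$ is a regular sequence on it with quotient $V$. Lifts of a basis of $V$ therefore form a basis of $\pi_*T$ over $\Z_{(2)}[v_1,\dots,v_n]$.\qed

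\subsection{The Morava $K$-theories}
For a subset $S\subseteq\{0,1,2,\dots\}$, extend each $\alpha_m$ with $m\notin S$ to a loop map on $\Omega S^{d_m+2}$. Since $G$ is an infinite loop space, the sum of these maps is a loop map
\[
g_S\co\prod_{m\notin S}\Omega S^{d_m+2}\to G,
\]
where the product is the colimit of its finite subproducts. We write $f_S$ for the corresponding loop map to $BO$, and put
\[
M_S=M/(\nu_m : m\notin S).
\]
By Lemma~\ref{nu}, a sequence whose $m$th term is either $v_m$ or $\nu_m$ generates the same chain of ideals in $\pi_*M$ as $v_0,v_1,\dots$. Any such sequence is therefore regular, with quotient $P$.

\begin{lemma}\label{James}
The spectrum $T(f_S)$ is a nonempty wedge of even suspensions of $M_S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{lambda}, $T(f_S)$ is the smash product over $M$ of the Thom spectra $R_m$ of the loop maps $\Omega S^{d_m+2}\to BGL_1(M)$. The James filtration gives a multiplicative spectral sequence for $\pi_*R_m$. Its $E^1$-term is the tensor algebra over $\pi_*M$ on a class $e$ of odd degree $d_m+1$, and $d^1e=\pm\nu_m$. Since $\nu_m$ is not a zero divisor, $E^2=(\pi_*M/\nu_m)[e^2]$. This is even, so the spectral sequence collapses.

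The element $\nu_m$ is zero in the ring $\pi_*R_m$, and so $\pi_*R_m$ is free over $\pi_*M/\nu_m$ on even classes. Each generator extends to an $M$-module map from a suspension of $M/\nu_m$. Hence $R_m$ is a wedge of even suspensions of $M/\nu_m$ as an $M$-module, and the lemma follows.
\end{proof}

\medskip
\noindent\textit{Proof of Theorem \ref{ktheorem}.}
Take $f=f_{\{n\}}$. Since $\nu_0=2$ vanishes in $\pi_0T(f)$, localizing at $2$ has no effect on $T(f)$. By Lemma~\ref{James} it suffices to split $M'=M_{\{n\}}$. The remark preceding that lemma shows that $\pi_*M'$ is a quotient of $\pi_*M$, is free over $\F_2[v_n]$, and satisfies $\pi_*M'/v_n=P$. We shall map $M'$ to a larger wedge of copies of $k(n)$ and then discard some of the summands.

Write $k(n)=MU/\mathfrak a$, where $\mathfrak a$ is the kernel of $MU_*\to BP_*\to\F_2[v_n]$. This ideal is generated by a regular sequence. Consider the $E_\infty$ ring spectrum $\Lambda=MU\wedge M$, and let $h\co\pi_*M\to\pi_*\Lambda$ be the Hurewicz map. By \textbf{A1}, $\pi_*\Lambda$ is even and free over the coefficients of the left factor $MU$. Thus $\pi_*\Lambda/\mathfrak a=k(n)_*M$ is free over $\F_2[v_n]$, with reduction $H_*M$.

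Each $\nu_m$ has zero image in $H_*M$. For degree reasons $h(\nu_m)$ lies in $\mathfrak a\,\pi_*\Lambda$ when $m<n$, and for $m>n$ we can write
\[
h(\nu_m)\equiv v_nb_m\pmod{\mathfrak a\,\pi_*\Lambda}.
\]
Let $\bar b_m$ be the image of $b_m$ in $H_*M$. We apply $\theta$, use Lemma~\ref{nu}, and recall the formula
\[
\eta_R(v_m)\equiv\sum_{i=0}^mv_it_{m-i}^{2^i}\pmod{I^2}
\]
in $BP_*BP$, see \cite[\S4.3]{Ravenel}. This shows that $\bar b_m\equiv t_{m-n}^{2^n}$ modulo $P^+H_*M$. By Lemma~\ref{flat}, the $\bar b_m$ form a regular sequence in $H_*M$, and the map
\begin{equation}\label{injective}
P\to H_*M/(\bar b_m:m>n)
\end{equation}
is injective. A second application of the lemma, over $\F_2[v_n]$, shows that the $b_m$ form a regular sequence in $k(n)_*M$ with quotient free over $\F_2[v_n]$.

Define
\[
N=\Lambda/(\mathfrak a,b_{n+1},b_{n+2},\dots)=k(n)\wedge_{MU}\Lambda/(b_{n+1},b_{n+2},\dots).
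\]
Then $\pi_*N$ is even and free over $\F_2[v_n]$. Using a product on $k(n)$ over $MU$, we can extend the elements of a basis to $MU$-module maps from suspensions of $k(n)$. Thus every homogeneous basis of $\pi_*N$ determines a splitting of $N$ as a wedge of even suspensions of $k(n)$.

We claim that the unit $M\to N$ extends to an $M$-module map $\phi\co M'\to N$. Let $M'_r$ be the quotient of $M$ by the $\nu_m$ with $m\leq r$ and $m\neq n$. The corresponding elements $h(\nu_m)$ already vanish in the quotient $N_r$ of $\Lambda$ by finitely many terms of the regular sequence defining $N$. The quotient of an even $E_\infty$ ring by a non-zero-divisor has a unital product \cite[Proposition 3.1]{StricklandMU}, and so $N_r$ has one over $\Lambda$. Choose extensions $M/\nu_m\to N_r$ of the unit and multiply them. This gives a map $M'_r\to N_r\to N$ extending the unit. The homotopy classes of such extensions form a finite set, since $M'_r$ is a finite $M$-module and the homotopy groups of $N$ are finite. An inverse limit of nonempty finite sets is nonempty, and the claim follows.

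On homotopy groups $\phi$ is induced by the ring map $h$. It is $\F_2[v_n]$-linear because $\eta_R(v_n)\equiv v_n$ modulo $(v_0,\dots,v_{n-1})$, and its reduction modulo $v_n$ is the injection \eqref{injective}. So $\phi$ takes a basis of $\pi_*M'$ to part of a basis of $\pi_*N$. Split $N$ by means of the latter basis and project onto the summands belonging to this part. The composite with $\phi$ is an isomorphism on homotopy groups.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{support}.}
Take $f=f_S$. By Lemma~\ref{James} we may consider $M_S$ instead of $T(f_S)$. Lemma~\ref{nu} shows that $\nu_i$ acts invertibly on $K(i)_*M$, so $K(i)\wedge M/\nu_i$ is contractible. Hence $K(i)_*M_S=0$ when $i\notin S$.

Suppose that $i\in S$ and $i\geq1$. The unit of $M_{\{i\}}$ factors through $M_S$. By the preceding proof it is the bottom class of a summand $k(i)$, and is therefore nonzero in $K(i)$-homology. Finally, if $0\in S$, then $\pi_0M_S=\Z_{(2)}$.\qed

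\begin{remark}
The map in Theorem~\ref{ktheorem} cannot be a $2$-fold loop map. For such a map the Thom class $T(f)\to H$ is an $E_2$ map, and Lemma~\ref{Nishida}, applied to $H$, shows that $s_i(f)\neq0$ implies $s_{i+1}(f)\neq0$. In Theorem~\ref{ktheorem} we have $s_0(f)\neq0$ and $s_n(f)=0$.
\end{remark}

\subsection{Topological Hochschild homology}\label{THHsection}
We no longer localize at $2$. For an infinite loop space $Z$, precomposition with the Hopf map defines a map $\eta\co BZ\to Z$, natural for infinite loop maps. We use \cite[Theorem 2]{BCS}, which states that for a $2$-fold loop map $f\co X\to BGL_1(S)$ there is a stable equivalence
\[
\THH(T(f))\simeq T(f)\wedge T(\eta\circ Bf).
\]

\medskip
\noindent\textit{Proof of Theorem \ref{THHtheorem}.}
Keep the notation of Section~\ref{BPsection}. By \textbf{A2} and the naturality of $\eta$, the composite of $\eta\circ Bf_n$ with the map to $BGL_1(MU)$ factors as
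\[
BX_n\to\Omega S^{d+3}\to BG\to B^2GL_1(MU)\xrightarrow{\ \eta\ }BGL_1(MU).
\]
The space $\Omega S^{d+3}$ has only even cells, and the even homotopy groups of $BGL_1(MU)$ are zero. So the composite is null, and there is an equivalence of $MU$-modules
\[
MU\wedge T(\eta\circ Bf_n)\simeq MU\wedge(BX_n)_+ .
\]
Applying $T(f_n)\wedge_{MU}-$ gives the stated equivalence.

Delooping the pullback that defines $X_n$ gives a fibration sequence of loop spaces $BW\to BX_n\to\Omega S^{d+3}$. The class in $H_{d+1}(X_n)$ corresponding to $x_0$ maps to the generator of $H_{d+1}(\Omega^2S^{d+3})$, since $H_{d+1}(W)=0$. Let $\mu$ be its homology suspension. The powers of $\mu$ map to a basis of $H_*(\Omega S^{d+3})$. The Serre spectral sequence is one of $H_*(BW)$-modules, so it collapses and the last assertion follows.\qed

\section{Preliminaries on elementary abelian $2$-groups}\label{groups}

Fix $m\geq1$. Let $\Gamma=(\Z/2)^{m+1}$, with $H^*(B\Gamma)=\F_2[e_0,\dots,e_m]$, and let $\rho$ be the vector bundle over $B\Gamma$ associated to the real regular representation. In this section we show that $\rho$ is orientable up to height $m-1$ and no further.

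\subsection{Characteristic classes of the regular representation}

\begin{lemma}\label{Moore}
We have $s_i(\rho)=0$ for $i<m$, and $s_m(\rho)\neq0$.
\end{lemma}

\begin{proof}
The bundle $\rho$ is the sum of all the real line bundles over $B\Gamma$. Hence
\[
s_i(\rho)=\sum_{c\in\F_2^{m+1}}\Big(\sum_kc_ke_k\Big)^{2^{i+1}-1}
=\sum_{c\in\F_2^{m+1}}\ \prod_{j=0}^i\Big(\sum_kc_ke_k^{2^j}\Big).
\]
A monomial in the $c_k$ has sum $1$ over $\F_2^{m+1}$ if it involves every variable, and sum $0$ otherwise. So the expression vanishes for $i<m$. For $i=m$ it is the sum of the distinct monomials $\prod_je_{\sigma(j)}^{2^j}$ over all permutations $\sigma$.
\end{proof}

\subsection{Orientability}
In the next lemma $v_0,\dots,v_{m-1}$ are polynomial variables over $\F_2$. We put
\[
\varphi(y)=\sum_{i=0}^{m-1}v_iy^{2^i}.
\]

\begin{lemma}\label{reduced}
The elements $\varphi(y_0),\dots,\varphi(y_{m-1})$ form a regular sequence in the ring $\F_2[v_0,\dots,v_{m-1},y_0,\dots,y_{m-1}]$, and the quotient ring $C$ is reduced.
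\end{lemma}

\begin{proof}
Work over an algebraic closure of $\F_2$. Stratify the zero locus according to the $\F_2$-linear relations among $y_0,\dots,y_{m-1}$, and consider a stratum on which these span a space $L$ of dimension $r$ over $\F_2$. The point $y$ then varies in an open subset of an $r$-dimensional affine space. The condition on $v$ is that the additive polynomial $\varphi$ vanish on a basis of $L$. These are $r$ independent linear equations, because the Moore determinant of $\F_2$-independent elements is nonzero. Each stratum is thus irreducible of dimension $m$. It follows that the sequence is regular and that $C$ is Cohen--Macaulay.

It remains to find on each stratum a point where the Jacobian matrix has rank $m$, since a generically reduced Cohen--Macaulay ring is reduced. If $r=m$, the derivatives with respect to the $v_i$ form an invertible Moore matrix. If $r<m$, take $\varphi(y)=\prod_{a\in L}(y-a)$. This is an additive polynomial of degree at most $2^{m-1}$ with $v_0\neq0$, and the derivatives with respect to the $y_k$ form $v_0$ times the identity matrix.
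\end{proof}

\begin{proposition}\label{orientable}
Let $K$ be a finite skeleton of $B\Gamma$, and let $K^\rho$ be the Thom spectrum of the restriction of $\rho$. The mod $2$ Thom class lifts to a map $K^\rho\to BP\langle m-1\rangle$.
\end{proposition}

\begin{proof}
Consider the Adams spectral sequence for maps from $B\Gamma^\rho$ to $BP\langle m-1\rangle$. Its $E_2$-term is $\Ext_E(\F_2,H^*(B\Gamma^\rho))$, where $E$ is the exterior algebra on $Q_0,\dots,Q_{m-1}$. By Lemma~\ref{Moore} the Thom isomorphism is $E$-linear. So the $E_2$-term is the homology of
\[
\F_2[v_0,\dots,v_{m-1}]\otimes H^*(B\Gamma)
\]
with respect to the differential $\sum_iv_iQ_i$, and the Adams filtration is the polynomial degree in the $v_i$.

Put $y_k=e_k^2$. The differential is a derivation which vanishes on the $v_i$ and $y_k$ and takes $e_k$ to $\varphi(y_k)$. The complex is therefore the Koszul complex of $\varphi(y_0),\dots,\varphi(y_m)$ over $\F_2[v_0,\dots,v_{m-1},y_0,\dots,y_m]$, and the parity of the total degree is that of the Koszul degree. By the first part of Lemma~\ref{reduced}, the odd part of the $E_2$-term is isomorphic, preserving filtration, to the annihilator of $\varphi(y_m)$ in $C[y_m]$.

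Let $c$ be an element of this annihilator which is homogeneous of positive degree in the $v_i$, and let $\mathfrak p$ be a prime ideal of $C$. If $\mathfrak p$ contains all the $v_i$, then $c$ lies in $\mathfrak p[y_m]$. If it does not, then $\varphi(y_m)$ is nonzero in the domain $(C/\mathfrak p)[y_m]$, and again $c$ lies in $\mathfrak p[y_m]$. Since $C$ is reduced, $c=0$.

Thus the $E_2$-term has no odd classes of positive filtration, and the Thom class is a permanent cycle. By naturality it is a permanent cycle in the spectral sequence for the finite spectrum $K^\rho$. That spectral sequence converges, which gives the lift.
\end{proof}

\section{Implementing the axioms for complex cobordism}\label{implementation}

We now take $G=BGL_1(MU)$, with $MU$ not localized, and let $q$ be the composite $BO\to BGL_1(S)\to BGL_1(MU)$. This map is an isomorphism on fundamental groups. Hence $W=B(O;MU)$ is connected, and it is also the fiber of $BSO\to BSL_1(MU)$. Axiom \textbf{A2} holds because the identity of $MU$ is an $E_\infty$ orientation of $BU\to BO$.

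\subsection*{Axiom \textbf{A1}}
The universal bundle over $W$ is $MU$-oriented, so its mod $2$ Thom class is pulled back from $H^0(MU)$. Since $H^*(MU)$ is even, the odd Steenrod squares vanish on the Thom class. In other words, the odd Stiefel--Whitney classes are zero in $H^*(W)$.

Form the pullback
\[
\begin{CD}
Z@>>> BU\\
@VVV @VVV\\
W@>>> BSO.
\end{CD}
\]
The space $Z$ is the fiber of the null map $BU\to BSL_1(MU)$, so it is equivalent to $BU\times SL_1(MU)$. Wilson's theorem \cite{Wilson} says that the even spaces in the $\Omega$-spectrum of $MU$ have torsion-free homology concentrated in even degrees. Since $SL_1(MU)$ is a component of $\Omega^\infty MU$, we conclude that $H^*(Z)$ is even.

All the spaces in the square have finite type and $BSO$ is simply connected. There is thus a convergent Eilenberg--Moore spectral sequence of algebras \cite{Smith},
\[
E_2=\Tor_{H^*(BSO)}(H^*(W),H^*(BU))\Longrightarrow H^*(Z).
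\]
The ring $H^*(BU)$ is the quotient of $H^*(BSO)$ by the regular sequence $w_3,w_5,\dots$, and these elements act as zero on $H^*(W)$. The Koszul resolution shows that $E_2$ is an exterior algebra over $H^*(W)$ on classes in column $-1$. All algebra generators lie in columns $0$ and $-1$, from which no differentials can originate. So the spectral sequence collapses, and the edge map $H^*(W)\to H^*(Z)$ is injective. Therefore $H^*(W)$ is even.

This proves \textbf{A1}. Lemma~\ref{Mstructure} uses only \textbf{A1} and \textbf{A2}, so Theorem~\ref{eventheorem} follows as well.

\subsection*{Axiom \textbf{A3}}
For $m=0$ let $\alpha_0$ be the generator of $\pi_1G$. It lifts to the M\"obius bundle, so $f_{\alpha_0}$ has $s_0=w_1\neq0$.

Now let $m\geq1$ and write $d=d_m$. Let $\gamma\co G'\to G$ be the $d$-connected cover. It is the fiber of the map $BGL_1(MU)\to BGL_1(\tau_{<d}MU)$, so $X(\gamma)$ classifies vector bundles with an orientation in the Postnikov section $\tau_{<d}MU$.

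\begin{lemma}\label{witness}
The class $s_m(f_\gamma)\in H^{d+1}(X(\gamma))$ is nonzero.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\rho$ be as in Section~\ref{groups}, and let $K$ be the $(d+2)$-skeleton of $B\Gamma$. By Lemma~\ref{Moore}, $s_m(\rho)$ is nonzero on $K$. It therefore suffices to lift $\rho\co K\to BO$ to $X(\gamma)$.

Since $w_1(\rho)=0$, the obstruction to a lift comes from an element of the abelian group $[K,BSL_1(\tau_{<d}MU)]$. The reduced integral cohomology groups of $K$ in degrees at most $d$ are finite $2$-groups. Hence this group is a finite $2$-group, and the obstruction may be tested after localizing at $2$. Compose the map of Proposition~\ref{orientable} with
\[
BP\langle m-1\rangle\to\tau_{<d}BP\langle m-1\rangle\simeq\tau_{<d}BP\to\tau_{<d}MU_{(2)}.
\]
The composite restricts to a unit on the bottom cell of $K^\rho$. It is thus an orientation, and the obstruction vanishes.
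\end{proof}

Choose $z\in H_{d+1}(X(\gamma))$ on which $s_m(f_\gamma)$ is nonzero. The space $G'$ is $d$-connected and $H_{d+1}(W)=0$, so the Serre spectral sequence of $W\to X(\gamma)\to G'$ gives an exact sequence
\[
0\to H_{d+1}(X(\gamma))\to H_{d+1}(G')\xrightarrow{\ \tau\ }H_d(W),
\]
where $\tau$ is the transgression. By the Hurewicz theorem, the image of $z$ in $H_{d+1}(G')$ is represented by a map $S^{d+1}\to G'$. We define $\alpha_m$ to be the composite of this map with $\gamma$.

By naturality, the fundamental class of $S^{d+1}$ transgresses to zero in the fibration $W\to X(\alpha_m)\to S^{d+1}$. It therefore lifts to a class $z'\in H_{d+1}(X(\alpha_m))$. The image of $z'$ in $H_{d+1}(X(\gamma))$ has the same projection to $H_{d+1}(G')$ as $z$, so it equals $z$. Hence $s_m(f_{\alpha_m})$ is nonzero on $z'$. This verifies \textbf{A3} and completes the proofs of the results stated in the introduction.

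\appendix
\section{Milnor primitives and the top Dyer--Lashof operation}\label{appendix}

The following consequence of the Nishida relations is well known for $E_\infty$ ring spectra. We include the argument in the generality used above.

\begin{lemma}\label{Nishida}
Let $R$ be an $E_2$ ring spectrum such that the Browder bracket on $H_*R$ is zero. For $x\in H_kR$ we have
\[
Q_0\xi x=kx^2,\qquad Q_i\xi x=(Q_{i-1}x)^2\quad(i\geq1).
\]
\end{lemma}

\begin{proof}
The homology of $D=S^1_+\wedge_{\Sigma_2}(R\wedge R)$ is spanned by classes of the forms
\[
e_0\otimes x\otimes y,\qquad e_1\otimes x\otimes x,\qquad e_1\otimes(x\otimes y+y\otimes x).
\]
The structure map $D\to R$ takes these to $xy$, $\xi x$ and the bracket of $x$ and $y$. The classes of the third kind span the kernel of the map from $H_*D$ to the homology of $(E\Sigma_2)_+\wedge_{\Sigma_2}(R\wedge R)$. So $H_*D\to H_*R$ factors through the image of this map, and $\xi$ satisfies the usual Nishida relations \cite[I]{CLM}. For the dual Steenrod squares these read
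\[
\Sq^{2r}_*\xi x=\xi\Sq^r_*x,\qquad \Sq^{2r+1}_*\xi x=k(\Sq^r_*x)^2 .
\]
The case $r=0$ gives the formula for $Q_0$. For the others, use the identity
\[
Q_i=\Sq_*^{2^i}Q_{i-1}+Q_{i-1}\Sq_*^{2^i}.
\]
It gives $Q_1\xi x=k(Q_0x)^2+(k-1)(Q_0x)^2=(Q_0x)^2$. For $i\geq2$ it gives, by induction,
\[
Q_i\xi x=\big(\Sq_*^{2^{i-1}}Q_{i-2}x\big)^2+\big(Q_{i-2}\Sq_*^{2^{i-1}}x\big)^2=(Q_{i-1}x)^2 .\qedhere
\]
\end{proof}

\end{document}
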